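\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{finalremark}[theorem]{Final Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\arr}{\longrightarrow}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{On the wildness of Veronese re-embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

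\subjclass[2020]{Primary 14J60; Secondary 13C14, 16G60}
\keywords{Wild representation type, ACM bundles, Veronese embedding, commutator}

\begin{abstract}
Let $X\subset\PP^n$ be an arithmetically Cohen-Macaulay variety of dimension
at least $2$. We give a short, self-contained proof of Mir\'o-Roig's theorem
that $\cO_X(s)$ embeds $X$ as a variety of wild representation type for every
$s\ge 3$. The required bundles are written down explicitly, starting from two
square matrices with invertible commutator.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Vector bundles without intermediate cohomology, called arithmetically
Cohen-Macaulay (ACM) bundles, are rare on a few projective varieties and
abundant on many others. On projective space they all split, by a theorem of
Horrocks \cite{Hor}, and the ACM varieties with only finitely many
indecomposable ones up to twist were determined in \cite{BGS} and \cite{EH}.
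At the opposite end are the varieties of \emph{wild representation type},
where indecomposable ACM sheaves move in families of unbounded dimension
(cf.\ \cite{DG}). The type belongs to the embedding and not to the abstract
variety, and this led Mir\'o-Roig to the following question.

\begin{problem}[cf.\ \cite{MR}]\label{problem}
Does a given ACM variety $X\subset\PP^n$ have an embedding of wild
representation type? How large must the ambient space be?
\end{problem}

She proved that, for $X$ smooth of dimension at least $2$ in characteristic
zero, the embedding given by $\cO_X(s)$ is wild for all $s\ge3$
(cf.\ \cite[Theorem 3.4]{MR}). Her bundles are kernels of general matrices of
linear forms. Their cohomology is obtained from a maximal rank theorem of
Ellia and Hirschowitz \cite{EHi} and a chase through the free resolution of
$X$, and their simplicity from a theorem of Kac \cite{Kac}. The result also
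follows from the later and much harder classification of reduced ACM schemes
by representation type, due to Faenzi and Pons-Llopis \cite{FP}. Among related
results, Drozd and Tovpyha \cite{DT} derive wildness from a numerical condition
on an Artinian reduction (which fails for $\PP^2$ embedded by cubics), and Hong
and Huh \cite{HH} prove wildness for toric bundles on the Veronese surfaces with
$s\ge3$.

The purpose of this note is to prove Mir\'o-Roig's theorem by a direct
computation. We keep her plan of looking for kernel bundles whose intermediate
cohomology lies in two consecutive degrees, but we replace the general matrix
by
\[
\bigl(\,x_1I-x_0A\;\big|\;x_2I-x_0B\;\big|\;x_3I\;\big|\;\cdots\;\big|\;x_nI\,\bigr),
\]
where $A$ and $B$ are square matrices of scalars with $AB-BA$ invertible. The
cohomological vanishing then comes from the identity $x_1x_2=x_2x_1$, and the
morphisms between two kernels are read off from the coefficients of the
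variables. Nothing is used beyond the cohomology of the line bundles
$\cO_X(t)$. In particular, the proof needs neither smoothness nor
characteristic zero.

The devices involved have precedents. Commutators govern the rank of maps built
from three square matrices in the work of Barth \cite{Bar} and Strassen
\cite{Str}, as explained by Ottaviani \cite[\S3]{Ott}, who also uses a diagonal
matrix and a cyclic shift to get an invertible commutator. Lifting a morphism
of bundles to their presentations is standard (cf.\ \cite{Bra}, \cite{MR},
\cite{JP}), and a comparison of coefficients like ours occurs in \cite{DT}. Our
contribution is the observation that the single matrix above gives both the
vanishing and the simplicity, on every $X$ at once.

Section 2 fixes the definitions. Section 3 contains the construction and the
whole proof (cf.\ Theorem \ref{main}).

\vskip 2mm
\noindent\textbf{Notation.} We work over an algebraically closed field $K$ of
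any characteristic, with $R=K[x_0,\dots,x_n]$ and $\PP^n=\Proj(R)$. The
homogeneous coordinate ring of a closed subscheme $X\subset\PP^n$ is
$R_X=R/I_X$. We write $\cE(t)=\cE\otimes\cO_X(t)$ and $\h^i=\dim_K\Hl^i$.

\section{Preliminaries}

\begin{defn}
A closed subscheme $X\subset\PP^n$ is \emph{ACM} when $R_X$ is a
Cohen-Macaulay ring.
\end{defn}

If $d=\dim X\ge1$, the description of depth by local cohomology shows that $X$
is ACM if and only if, for all $t\in\ZZ$,
\begin{equation}\label{acm}
\Hl^0(X,\cO_X(t))=(R_X)_t\quad\text{and}\quad
\Hl^i(X,\cO_X(t))=0\ \text{ for }1\le i\le d-1.
\end{equation}
These conditions pass to the embedding of $X$ by the complete linear system
$|\cO_X(s)|$, $s\ge1$, which is therefore ACM as well.

\begin{defn}
Let $\cL$ be a very ample line bundle on $X$. A vector bundle $\cE$ is
\emph{ACM with respect to $\cL$} when $\Hl^i(X,\cE\otimes\cL^{\otimes t})=0$
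for all $t\in\ZZ$ and $1\le i\le d-1$.
\end{defn}

\begin{defn}[cf.\ \cite{MR}]
An embedded ACM scheme is of \emph{wild representation type} when it carries
families of arbitrarily large dimension of pairwise non-isomorphic
indecomposable ACM sheaves.
\end{defn}

Our sheaves will be vector bundles $\cE$ which are \emph{simple}, that is,
$\Hom(\cE,\cE)=K$. Such a bundle has no non-trivial idempotent endomorphism, so
it is indecomposable.

\section{Wildness from a commutator}

Let $X\subset\PP^n$ be an ACM subscheme of dimension $d\ge2$. After replacing
$\PP^n$ by the linear span of $X$, we may assume that $x_0,\dots,x_n$ are
linearly independent in $R_X$. Note that $n\ge d\ge2$.

Call a pair $(A,B)$ of $r\times r$ matrices over $K$ \emph{admissible} if
$AB-BA$ is invertible. To such a pair we attach the $r\times nr$ matrix of
linear forms
\[
\phi=\bigl(\,x_1I-x_0A\;\big|\;x_2I-x_0B\;\big|\;x_3I\;\big|\;\cdots\;\big|\;x_nI\,\bigr)
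\]
(with only the first two blocks if $n=2$) and the sheaf $\cE_{A,B}$ defined by
\begin{equation}\label{seq}
0\arr\cE_{A,B}\arr\cO_X(1)^{nr}\stackrel{\phi}{\arr}\cO_X(2)^{r}.
\end{equation}

\begin{lemma}\label{cohom}
Let $(A,B)$ be admissible. Then the map $\phi$ in \eqref{seq} is surjective, so
$\cE=\cE_{A,B}$ is a vector bundle of rank $(n-1)r$. Moreover:
\begin{itemize}
\item[(i)] $\Hl^1(X,\cE(t))=0$ for $t\ne-1,-2$;
\item[(ii)] $\Hl^i(X,\cE(t))=0$ for $2\le i\le d-1$ and all $t\in\ZZ$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the graded cokernel of $\phi\colon R_X(-1)^{nr}\to R_X^r$. It is
generated by the classes $[v]\in M_0$ of the vectors $v\in K^r$, and the blocks
of $\phi$ give the relations
\[
x_1[v]=x_0[Av],\qquad x_2[v]=x_0[Bv],\qquad x_j[v]=0\quad(j\ge3).
\]
Hence $M_t=x_0^tM_0$ for $t\ge0$. They also give
\[
0=x_1x_2[v]-x_2x_1[v]=x_0^2\,[(AB-BA)v].
\]
As $AB-BA$ is invertible, $x_0^2M_0=0$. Thus $M_t=0$ for $t\ne0,1$.

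In particular the sheaf associated to $M$ is zero, so $\phi$ is surjective in
\eqref{seq}. Now twist \eqref{seq} by $t$ and take cohomology. By \eqref{acm}
and $d\ge2$ we get $\Hl^1(X,\cE(t))\cong M_{t+2}$, which proves (i). For
$2\le i\le d-1$ the group $\Hl^i(X,\cE(t))$ lies between
$\Hl^{i-1}(X,\cO_X(t+2))^r=0$ and $\Hl^i(X,\cO_X(t+1))^{nr}=0$, which proves
(ii).
\end{proof}

\begin{lemma}\label{hom}
Let $(A,B)$ and $(A',B')$ be admissible pairs of sizes $r$ and $r'$. Sending
$g$ to the restriction of $g^{\oplus n}\colon\cO_X(1)^{nr}\to\cO_X(1)^{nr'}$
gives an isomorphism
\[
\{g\in\Hom_K(K^r,K^{r'}) : gA=A'g,\ gB=B'g\}\;\cong\;
\Hom(\cE_{A,B},\cE_{A',B'}).
\]
\end{lemma}

\begin{proof}
Let $\phi'$ be the matrix attached to $(A',B')$. If $g$ is in the left-hand
side, then $g\phi=\phi'g^{\oplus n}$, so $g^{\oplus n}$ maps $\cE_{A,B}$ into
$\cE_{A',B'}$.

Conversely, by \eqref{acm} we have
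$\Ext^i(\cO_X(2),\cO_X(1))=\Hl^i(X,\cO_X(-1))=0$ for $i=0,1$. So a morphism
$\cE_{A,B}\to\cE_{A',B'}$ extends uniquely to a map
$G\colon\cO_X(1)^{nr}\to\cO_X(1)^{nr'}$, and $G$ induces a map
$g\colon\cO_X(2)^r\to\cO_X(2)^{r'}$ on the quotients, with
\[
g\phi=\phi'G.
\]
Both $g$ and $G$ are matrices of scalars, since $\Hl^0(X,\cO_X)=K$. For
$1\le j\le n$, the coefficient of $x_j$ in $\phi$ (and likewise in $\phi'$) is
the projection onto the $j$-th block. Comparing coefficients of
$x_1,\dots,x_n$ therefore gives $G=g^{\oplus n}$. Comparing coefficients of
$x_0$ then gives $gA=A'g$ and $gB=B'g$.
\end{proof}

It remains to choose the pairs. Fix $r\ge2$, distinct scalars
$a_1,\dots,a_r$, and the standard basis $e_1,\dots,e_r$ of $K^r$, with indices
read modulo $r$. For $\lambda=(\lambda_1,\dots,\lambda_r)\in\Aff^r$ put
\[
Ae_i=a_ie_i,\qquad B_\lambda e_i=\lambda_ie_i+e_{i+1}.
\]
Then $(AB_\lambda-B_\lambda A)e_i=(a_{i+1}-a_i)e_{i+1}$, so every pair
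$(A,B_\lambda)$ is admissible. Set $\cE_\lambda=\cE_{A,B_\lambda}$.

\begin{proposition}\label{key}
The $\cE_\lambda$, $\lambda\in\Aff^r$, form an $r$-dimensional family of simple
vector bundles, and $\Hom(\cE_\lambda,\cE_\mu)=0$ for $\lambda\ne\mu$.
\end{proposition}

\begin{proof}
The matrix $\phi$ depends polynomially on $\lambda$ and is surjective for each
$\lambda$. Its kernel on $X\times\Aff^r$ is thus a vector bundle which
restricts to $\cE_\lambda$ on $X\times\{\lambda\}$.

By Lemma \ref{hom}, a morphism $\cE_\lambda\to\cE_\mu$ is a matrix $g$ with
$gA=Ag$ and $gB_\lambda=B_\mu g$. The first equation makes $g$ diagonal, say
$ge_i=g_ie_i$. The second, applied to $e_i$, reads
\[
\lambda_ig_ie_i+g_{i+1}e_{i+1}=\mu_ig_ie_i+g_ie_{i+1}.
\]
So all the $g_i$ are equal, and they vanish unless $\lambda=\mu$.
\end{proof}

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be an ACM subscheme of dimension $d\ge2$, for instance a
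smooth ACM variety. For every $s\ge3$, the image of $X$ in
$\PP^{\h^0(\cO_X(s))-1}$ under the embedding given by $\cO_X(s)$ is of wild
representation type.
\end{theorem}

\begin{proof}
No multiple of $s$ equals $-1$ or $-2$. By Lemma \ref{cohom}, every
$\cE_\lambda$ is therefore ACM with respect to $\cO_X(s)$. By Proposition
\ref{key}, these bundles are indecomposable, pairwise non-isomorphic, and form
a family of dimension $r$. Since $r\ge2$ is arbitrary, we are done.
\end{proof}

Since $\h^0(\cO_X(3))=\dim_K(R_X)_3\le\binom{n+3}{3}$, we also recover the
bound of \cite{MR} for Problem \ref{problem}.

\begin{corollary}
Every ACM subscheme of $\PP^n$ of dimension at least $2$ has an embedding of
wild representation type in some $\PP^N$ with $N\le\binom{n+3}{3}-1$.
\end{corollary}

\begin{finalremark}
The paper \cite{MR} ends by asking whether these embeddings are also
algebraically wild. For reduced $X$ this was settled in \cite{FP}. The two
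lemmas above give a categorical form of wildness directly. Let $L$ be a finite
dimensional module over the free algebra $K\langle u,v\rangle$, with $u$ and
$v$ acting by matrices $U$ and $V$. On $L\oplus L$ put
\[
A=\begin{pmatrix}0&0\\0&I\end{pmatrix},\quad
B=\begin{pmatrix}U&I\\I&V\end{pmatrix},\quad\text{so that}\quad
AB-BA=\begin{pmatrix}0&-I\\I&0\end{pmatrix}.
\]
This pair is admissible. Let $(A',B')$ come in the same way from a module
$L'$. The equation $gA=A'g$ says that $g=g_1\oplus g_2$ is block diagonal, and
$gB=B'g$ then says that $g_1=g_2$ is a homomorphism of modules $L\to L'$. By
Lemmas \ref{cohom} and \ref{hom}, $L\mapsto\cE_{A,B}$ is a fully faithful
functor from finite dimensional $K\langle u,v\rangle$-modules to vector bundles
on $X$ which are ACM with respect to every $\cO_X(s)$, $s\ge3$. It is exact by
the snake lemma.
\end{finalremark}

\end{document}
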